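\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Uniform matroids need not have a freest tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}

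\begin{document}

\begin{abstract}
We construct infinitely many pairs of uniform matroids that have no freest tensor product. This answers Mason's question for tensor products of uniform matroids, which remained open after Tyomkyn showed that the generic tensor product need not be maximal. We also find the exact rank threshold for Mason's conjecture. The generic tensor product of $U_{r,m}$ and $U_{s,n}$ is the freest one whenever $\min(r,s)\le4$. For all $r,s\ge5$ it is not even maximal once $m\ge2r+2$ and $n\ge2s+2$.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{tensor product} of the uniform matroids $U_{r,m}$ and $U_{s,n}$ is a matroid on $E=[m]\times[n]$ in which
\[
\rk(A\times B)=\min(|A|,r)\,\min(|B|,s)\qquad(A\subseteq[m],\ B\subseteq[n]).
\]
The \emph{generic} tensor product $G$ is represented by the tensors $u_x\otimes v_y$, where $u_1,\dots,u_m\in\CC^r$ and $v_1,\dots,v_n\in\CC^s$ have algebraically independent coordinates. Write $M\preceq N$ if every independent set of $M$ is independent in $N$. A tensor product is \emph{freest} if it lies above all other tensor products in this order, and \emph{maximal} if none lies strictly above it.

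Mason~\cite{Mason} asked whether products of matroids have a freest member. For wider classes of products, without the rank condition, Las Vergnas~\cite{LV} showed that they need not; see also~\cite{JT}. For tensor products of uniform matroids, the assertion that $G$ is freest is known as Mason's conjecture~\cite{BCDZ,CJJT}. The best previous results we know of are the following.
\begin{itemize}
\item The conjecture holds when a factor has corank one. This follows from a theorem of Whiteley~\cite{Whiteley} and the duality theorem of Brakensiek, Dhar, Gao, Gopi and Larson~\cite{BDGGL}. The latter paper also describes $G$ combinatorially when $\min(r,s)\le3$.
\item Tyomkyn~\cite{T1} proved that $G$ is the freest \emph{representable} tensor product.
\item Tyomkyn~\cite{T2} disproved the conjecture: $G$ is not maximal when $r=s=4k-1\ge7$ and $m,n\ge r+2$. He notes that this does not exclude a different freest tensor product.
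\end{itemize}

Our first theorem shows that in general there is no freest tensor product at all.

\begin{mainthm}\label{thm:A}
Let $p\ge7$, $k\ge p+2$ and $d$ be integers with
\begin{equation}\label{eq:par}
(k-3)(3p-1)\le(p-2)(d-2)-1\le(k-3)(d-2p).
\end{equation}
Put $r=p(d-2)+3$ and $s=(k-1)p-1$. For all $m\ge(k-1)r$ and $n\ge kp$, the matroids $U_{r,m}$ and $U_{s,n}$ have no freest tensor product.
\end{mainthm}

For fixed $p$ and $k$, condition~\eqref{eq:par} holds for all large $d$. The choice $(p,k,d)=(7,11,35)$ shows that $U_{234,2340}$ and $U_{69,77}$ have no freest tensor product. The duals of tensor products are the abstract birigidity matroids~\cite{CJJT}, so these too need not have a unique maximal member.

Our second theorem determines the ranks for which Mason's conjecture holds on all ground sets.

\begin{mainthm}\label{thm:B}
\leavevmode
\begin{enumerate}
\item[(i)] If $\min(r,s)\le4$, then $G$ is the freest tensor product of $U_{r,m}$ and $U_{s,n}$ for all $m,n$.
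\item[(ii)] If $r,s\ge5$, $m\ge2r+2$ and $n\ge2s+2$, then $G$ is not maximal. For $r=s=5$ it suffices that $m,n\ge9$.
\end{enumerate}
\end{mainthm}

Part (ii) replaces the ranks $r=s\in\{7,11,15,\dots\}$ of~\cite{T2} by all pairs $r,s\ge5$, and part (i) shows that this range is best possible. We do not optimize $m$ and $n$; in particular, the corank-two examples of~\cite{T2} are not special cases of (ii).

The idea of relaxing a circuit-hyperplane of $G$ comes from~\cite{T2}. For Theorem~\ref{thm:A} we instead start from a \emph{non-generic} linear tensor product and relax many flats at once. This gives a tensor product which has no common upper bound with $G$. Our use of derivatives and dimension counts is modelled on Terracini's lemma and on the theory of general quiver representations~\cite{Schofield}, but no result of that theory is needed.

\section{Tools}

We call the elements of $E$ \emph{cells}, and the sets $\{x\}\times[n]$ and $[m]\times\{y\}$ \emph{rows} and \emph{columns}. The nullity $\nul S=|S|-\rk S$ is supermodular.

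\begin{lemma}\label{lem:forced}
The following hold in every tensor product of $U_{r,m}$ and $U_{s,n}$.
\begin{enumerate}
\item[(a)] If $|A|\le r$ and $|B|\le s$, then $(A\times[n])\cup([m]\times B)$ has rank at most $rs-(r-|A|)(s-|B|)$.
\item[(b)] A set meeting at most $s$ columns, each in at most $r$ cells, is independent.
\item[(c)] Let $B_t\subseteq[n]$ be disjoint sets with $\sum_t|B_t|=s+\ell$ and $|B_t|\ge\ell\ge0$. Let $A_t\subseteq[m]$ with $|A_t|=r-d_t\le r$. Then $\nul\bigl(\bigcup_tA_t\times B_t\bigr)\ge\ell\bigl(r-\sum_td_t\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is submodularity. Any $s$ columns have total rank $rs$, so they form a direct sum of copies of $U_{r,m}$. This gives (b).

For (c), put $B=\bigcup_tB_t$ and $\Gamma_t=(A_t\times[n])\cup([m]\times(B\setminus B_t))$. By (a), $\rk\Gamma_t\le rs-d_t(|B_t|-\ell)$. The set $\Gamma_t\cup\bigcap_{t'<t}\Gamma_{t'}$ contains $[m]\times B$, so it is spanning. Repeated submodularity gives
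\[
\rk\bigcap_t\Gamma_t\le rs-\sum_td_t(|B_t|-\ell).
\]
The set in (c) lies in $\bigcap_t\Gamma_t$ and has $r(s+\ell)-\sum_td_t|B_t|$ cells.
\end{proof}

Let $U,V$ be complex vector spaces of dimensions $r,s$, and let $M$ be the matroid of the tensors $u_x\otimes v_y$ for some $u_x\in U$ and $v_y\in V$. Then $M\preceq G$. If any $r$ of the $u_x$ and any $s$ of the $v_y$ are independent, then $M$ is a tensor product.

Let $\Ann(Y)$ be the space of bilinear forms $\beta$ on $U\times V$ with $\beta(u_x,v_y)=0$ for all $(x,y)\in Y$. It has dimension $rs-\rk Y$, and the functionals $\beta\mapsto\beta(u_x,v_y)$ on it represent $M/Y$. A \emph{stress} on $X$ is a linear relation among the tensors indexed by $X$. The coordinate functionals on the stress space represent $(M|X)^*$.

Partial derivatives with respect to algebraically independent complex numbers extend to derivations of $\CC$.

\begin{lemma}\label{lem:der}
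Let $\mathbf A$ be a complex matrix and $\partial$ a derivation of $\CC$. If $\omega^{\mathsf T}\mathbf A=0$ and $\mathbf A\sigma=0$, then $\omega^{\mathsf T}(\partial\mathbf A)\sigma=0$.
\end{lemma}

\begin{proof}
Differentiate $\mathbf A\sigma=0$ and multiply by $\omega^{\mathsf T}$.
\end{proof}

\begin{lemma}\label{lem:row}
Suppose that the stress space of $X$ has a basis whose entries are polynomials over $\QQ$ in algebraically independent parameters. Fix a row $x$. Suppose that the basis members $W_\alpha$ which are nonzero in this row have entries $\kappa_\alpha\eta_{\alpha y}$ at its cells $(x,y)\in X$. Here the $\kappa_\alpha$ and $\eta_{\alpha y}$ are distinct parameters, and $\kappa_\alpha$ occurs in no other entry of the basis. If a stress $\sigma$ is nonzero in row $x$, then $\supp\sigma$ spans all cells of $X$ in row $x$.
\end{lemma}

\begin{proof}
Otherwise some circuit of $(M|X)^*$ meets row $x$ and avoids $\supp\sigma$. Let $\omega$ be its dependency, and let $\omega_x\ne0$ be the part of $\omega$ in row $x$. Suppose that exactly $j\ge1$ of the $W_\alpha$ have a nonzero coefficient in $\sigma$. For each of them, Lemma~\ref{lem:der} with $\partial/\partial\kappa_\alpha$ gives $\sum_y\omega_{xy}\eta_{\alpha y}=0$. Hence $\omega_x$ has more than $j$ nonzero entries, and $\sigma$ vanishes at all of them. But row $x$ of $\sigma$ is a nonzero combination of $j$ generic vectors, so it has fewer than $j$ zeros.
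\end{proof}

A \emph{modular cut} is an upward closed family of flats which contains $F\cap F'$ whenever it contains $F,F'$ and $\rk F+\rk F'=\rk(F\cup F')+\rk(F\cap F')$. A set $\cK$ of circuits is a \emph{linear class} if, whenever $C,C'\in\cK$ and $\nul(C\cup C')=2$, every circuit in $C\cup C'$ belongs to $\cK$. We use the standard construction of elementary lifts~\cite{Brylawski,Crapo}: if $\cK$ is a linear class, then adding $1$ to the rank of each set that contains a circuit outside $\cK$ gives a matroid rank function.

\begin{lemma}[Relaxation]\label{lem:relax}
Let $M$ be a tensor product represented by tensors $u_x\otimes v_y$. Let $X$ be a hyperplane, and let $Y\subseteq X$ meet at least $r$ rows and at least $s$ columns. Assume:
\begin{enumerate}
\item[(R1)] The family $\cM$, consisting of $E\setminus Y$ and all flats of $M/Y$ that contain a circuit of $M/Y$ not contained in $X$, is a modular cut of $M/Y$.
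\item[(R2)] There is a linear class $\cK$ of circuits of $M|X$, not containing all circuits, such that every circuit of $M|X$ outside $\cK$ spans $Y$.
\end{enumerate}
Then there is a tensor product $M'\succeq M$ in which $X$ is spanning.
\end{lemma}

\begin{proof}
Define
\[
\cU=\{S:S\cap X\text{ contains a circuit outside }\cK\},\qquad
\cD=\{S:\cl_{M/Y}(S\setminus Y)\notin\cM\}.
\]
The family $\cU$ is closed upwards and its members span $Y$. The family $\cD$ is closed downwards and its members are nonspanning. Call $S$ \emph{raised} if $S\in\cU\cap\cD$. Put $\rk'S=\rk S+1$ if $S$ is raised, and $\rk'S=\rk S$ otherwise.

Sets of size at most one are not raised. If $S$ is raised and $S+e$ is not, then $S+e\notin\cD$, so $e\notin\cl S$. Thus $\rk'$ is monotone.

We check submodularity for sets $S,S'$. Suppose first that $S\cup S'\in\cD$. The elements of $S\cup S'$ outside $X$ are then coloops of $(S\cup S')\setminus Y$ in $M/Y$, and hence coloops of $S\cup S'$ in $M$. So on subsets $Z\subseteq S\cup S'$, the value $\rk'Z$ is the lifted rank of $Z\cap X$ plus $|Z\setminus X|$. This function is submodular.

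If $S\cup S'\notin\cD$, the inequality can only fail when $S\cap S'$ is raised, neither $S$ nor $S'$ is raised, and $\rk S+\rk S'=\rk(S\cup S')+\rk(S\cap S')$. All four sets then span $Y$. So $\cl(S)\setminus Y$ and $\cl(S')\setminus Y$ form a modular pair in $\cM$ whose intersection is $\cl(S\cap S')\setminus Y\notin\cM$. This contradicts (R1).

Hence $\rk'$ is the rank function of a matroid $M'\succeq M$. The set $X$ is raised. The closure of a nonspanning set $A\times B$ meets fewer than $r$ rows or fewer than $s$ columns, so it does not contain $Y$. Thus no set $A\times B$ is raised, and $M'$ is a tensor product.
\end{proof}

When $Y=X$, condition (R1) is automatic. If moreover $X$ is a circuit, we may take $\cK=\emptyset$, which is ordinary circuit-hyperplane relaxation.

\section{Proof of Theorem~\ref{thm:A}}

In this section $\alpha$ ranges over $\{1,2,3\}$, and $t,t'$ range over $[k]$. Put $T=\{4,\dots,k\}$ and $d_1=d_2=d_3=d$. By~\eqref{eq:par} we can choose integers $d_t$, $t\in T$, with
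\[
3p-1\le d_t\le d-2p,\qquad \delta:=\sum_{t\in T}d_t=(p-2)(d-2)-1.
\]
Then $r=\delta+2d=\sum_td_t-d$.

\subsection{Two incompatible properties}
Partition $[n]$ into $B_0,B_1,\dots,B_k$ with $|B_t|=p$ for $t\ge1$. The set $B_0$ may be empty. Put $b=n-s=p+1+|B_0|$. Fix $z\in[m]$. Choose $A_t\subseteq[m]$ with $|A_t|=r-d_t$, such that $z\in A_t$ exactly when $t\in T$, and the sets $A_t\setminus\{z\}$ are disjoint. Define
\[
Y=\bigcup_tA_t\times B_t,\qquad X=Y\cup(\{z\}\times[n]).
\]
Then $|Y|=p((k-1)r-d)=rs-2p+3$ and $|X|=rs+b+2$. The set $Y$ meets at least $r$ rows and at least $s$ columns.

\begin{proposition}\label{prop:conflict}
There is no tensor product in which $Y$ is independent and $X$ is spanning.
\end{proposition}

\begin{proof}
Put $Y_\alpha=Y\cup(\{z\}\times B_\alpha)$. Deleting $A_2\times B_2$ from $Y_1$ leaves rectangles on $s+1$ columns, whose numbers of rows fall short of $r$ by $r-1$ in total. This set is dependent by Lemma~\ref{lem:forced}(c). The same holds if we delete $A_3\times B_3$ instead. Deleting both leaves an independent set, by Lemma~\ref{lem:forced}(b). So $\nul Y_1\ge2$, and likewise $\nul Y_2\ge2$.

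If $Y=Y_1\cap Y_2$ is independent, then $\nul(Y_1\cup Y_2)\ge4$. Since $|Y_1\cup Y_2|=rs+3$, this set is not spanning. It contains $s+1$ cells of row $z$, so its closure contains $X$.
\end{proof}

We will show that $Y$ is independent in $G$ and that $X$ is spanning in another tensor product. A freest tensor product would have both properties, so this proves the theorem.

\subsection{A degenerate linear tensor product}
All parameters called generic below are jointly algebraically independent over $\QQ$.

\smallskip\noindent\emph{The vectors $v_y$.}
Choose $c^1,\dots,c^b\in\CC^n$ such that $c^\alpha$ vanishes on $B_0\cup B_\alpha$ for $\alpha=1,2,3$, and all other entries are generic. Let $\cC$ be their span. By Hall's theorem every $b\times b$ minor of this matrix is nonzero. Let $v_y$ be the image of the $y$th unit vector in $V=\CC^n/\cC$. Any $s$ of the $v_y$ are independent.

Let $\cC'\subseteq\cC$ consist of the vectors vanishing on $B_0$, and put $\cC_0=\spn{c^1,c^2,c^3}$. We have $\dim\cC'=p+1$. The restriction map $\cC'\to\CC^{B_t}$ is onto, and its kernel is spanned by one vector $g_t$. We take $g_\alpha=c^\alpha$.

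Any $p+1$ of the $g_t$ are independent. Indeed, a general $b$-dimensional subspace of $\CC^n$ has a basis with our zero pattern, so $\cC$ is a generic point of the Grassmannian. For a general subspace the $g_t$ are in general position, since they are cut out in $\cC'$ by disjoint sets of coordinate functionals, which can be prescribed independently.

\smallskip\noindent\emph{The vectors $u_x$.}
Let $R=\CC^d$ have standard basis $e_1,\dots,e_d$, and put $R_0=\spn{e_1,e_2,e_3}$. Define maps $\pi_t:R\to Q_t=\CC^{d_t}$ as follows. For $t\in T$, the matrix $\pi_t$ is generic. The matrix $\pi_\alpha$ is the identity with its $\alpha$th diagonal entry replaced by $0$. Put $R_t=\ker\pi_t$, so that $R_\alpha=\spn{e_\alpha}$. Define
\[
U=\Bigl\{(\xi_t)\in\bigoplus_tQ_t^*:\ \sum_t\xi_t\pi_t=0\Bigr\},\qquad
U_I=\{\xi\in U:\xi_t=0\text{ for all }t\in I\},
\]
and write $U_t=U_{\{t\}}$. The map $\pi=(\pi_t)$ is injective, so $\dim U=r$ and $U^*=(\bigoplus_tQ_t)/\pi(R)$.

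The projection $U\to\bigoplus_{t\in I}Q_t^*$ is onto if $\bigcap_{t\notin I}R_t=0$. This holds when $|I|\le2$ and when $I=T\cup\{\alpha\}$. In particular, $\dim U_t=r-d_t$, and $U_t+U_{t'}=U$ for $t\ne t'$.

For $x\in[m]$ put $I(x)=\{t:x\in A_t\}$. This set is $T$ if $x=z$, and has at most one element otherwise. Let $u_x$ be a vector of $U_{I(x)}$ with generic coordinates in a basis defined over $\QQ(\pi)$. For $U_T$ we use a basis defined over $\QQ$. Write $u_{x,t}\in Q_t^*$ for the components of $u_x$. By the surjectivity above, $u_{x,t}$ is a generic vector of $Q_t^*$ whenever $t\notin I(x)$. The vectors indexed by $A_t$ form a basis of $U_t$.

Any $r$ of the $u_x$ are independent. By Rado's theorem, it suffices to check that any $j\le r$ of the spaces $U_{I(x)}$ span a space of dimension at least $j$. They span $U$ unless all $j$ indices lie in one set $A_t\cup\{z\}$, and the vectors indexed by such a set are independent.

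Thus the tensors $u_x\otimes v_y$ represent a tensor product $M$. We will apply Lemma~\ref{lem:relax} to $M$, $X$ and $Y$.

\subsection{The forms vanishing on $Y$}
We have $V=(\bigoplus_t\CC^{B_t})/\cC'$, and the annihilator of $U_t$ in $U^*$ is a copy of $Q_t$. A form $\beta\in\Ann(Y)$ is therefore a family of linear maps $\beta_t:\CC^{B_t}\to Q_t$ whose direct sum sends $\cC'$ into $\pi(R)$. That is,
\begin{equation}\label{eq:Phi}
\beta_t(c|_{B_t})=\pi_t\Phi(c)\qquad(c\in\cC')
\end{equation}
for a unique linear map $\Phi:\cC'\to R$. Conversely, \eqref{eq:Phi} defines $\beta_t$ exactly when $\Phi g_t\in R_t$. So we identify $\Ann(Y)$ with
\[
\Lambda=\{\Phi\in\Hom(\cC',R):\Phi g_t\in R_t\text{ for all }t\}.
\]
Define functionals $\lambda_\alpha$ on $\Lambda$ by $\Phi c^\alpha=\lambda_\alpha(\Phi)e_\alpha$.

\begin{lemma}\label{lem:Lambda}
\leavevmode
\begin{enumerate}
\item[(a)] We have $\dim\Lambda=2p$ and $\dim\Ann(X)=1$. The functionals $\lambda_1,\lambda_2,\lambda_3$ are independent.
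\item[(b)] Every nonzero $\Phi\in\Lambda$ satisfies $\Phi^{-1}(R_0+R_t)=\cC_0+\spn{g_t}$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be the space of maps $\Phi:\cC'\to R$ with $\Phi c^\alpha\in\spn{e_\alpha}$ for all $\alpha$. Its dimension is $3+(p-2)d=\delta+2p$. The subspace $H_0=\Hom(\cC'/\cC_0,R)$ has dimension $\delta+2p-3$.

Put $\zeta_\alpha=u_{z,\alpha}\pi_\alpha\in R^*$. These three functionals sum to zero, and $\zeta_\alpha(e_{\alpha'})\ne0$ exactly when $\alpha\ne\alpha'$. So they span a plane. By~\eqref{eq:Phi}, a form vanishes on row $z$ exactly when $\zeta_\alpha\Phi=0$ for all $\alpha$. Within $H$ these conditions define
\[
H_z=\Hom\Bigl(\cC'/\cC_0,\ \bigcap_\alpha\ker\zeta_\alpha\Bigr),\qquad\dim H_z=(p-2)(d-2)=\delta+1.
\]
The space $\Lambda$ is cut out of $H$ by the $\delta$ equations $\pi_t\Phi g_t=0$, $t\in T$. Hence $\Lambda$, $\Lambda\cap H_0$ and $\Lambda\cap H_z$ have dimensions at least $2p$, $2p-3$ and $1$. For (a) we must prove equality.

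Let $\Pi$ be the space of all tuples of matrices $(\pi_t)_{t\in T}$. Consider the pairs $(\Phi,\pi)\in(H\setminus\{0\})\times\Pi$ satisfying the $\delta$ equations. All sets of pairs considered below are constructible, invariant under scaling $\Phi$, and defined over $\QQ(c,u_z)$. Our tuple is generic over this field. If such a set has dimension at most $\dim\Pi+h$, then its fibre over our tuple has dimension at most $h$. If $h\le0$, this fibre is empty, by scaling.

First fix $Z=\{t\in T:\Phi g_t=0\}$. If $|Z|\ge p-1$, then $c^1,c^2,c^3$ and $p-1$ vectors $g_t$ with $t\in Z$ satisfy a relation with no zero coefficient. Applying $\Phi$ gives $\Phi c^\alpha=0$ for all $\alpha$, and so $\Phi=0$. If $1\le|Z|\le p-2$, the maps $\Phi$ have codimension $|Z|d$ in $H$, and each imposes $\delta-\sum_{t\in Z}d_t$ independent conditions on $\pi$. We may then take $h=2p-\sum_{t\in Z}(d-d_t)\le0$.

So only $Z=\emptyset$ occurs. Each such $\Phi$ imposes $\delta$ independent conditions on $\pi$. Applying the dimension count to $H$, $H_0$ and $H_z$ proves (a).

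The maps $\Phi\in H$ for which the induced map $\cC'/\cC_0\to R/R_0$ is not injective have codimension $(d-3)-(p-2)+1=d-p\ge2p$. So they do not occur in $\Lambda\setminus\{0\}$. This proves (b) for $t\le3$.

For the remaining $\Phi$ and for $t\in T$, the space $(\Phi(\cC')+R_0)/\spn{\Phi g_t}$ has dimension $p$. The matrices $\pi_t$ that kill $\Phi g_t$ induce arbitrary maps from this space to $Q_t$. The non-injective ones have codimension $d_t-p+1\ge2p$, so these pairs do not occur either. Hence $(\Phi(\cC')+R_0)\cap R_t=\spn{\Phi g_t}$. Together with $\Phi^{-1}(R_0)=\cC_0$, this gives (b).
\end{proof}

\begin{proposition}\label{prop:indep}
The set $Y$ is independent in $G$.
\end{proposition}

\begin{proof}
Repeat the construction with $\pi_1,\pi_2,\pi_3$ equal to the identity. Now $R_\alpha=0$, so~\eqref{eq:Phi} identifies the new space $\Ann(Y)$ with $\Lambda\cap H_0$, of dimension $2p-3$. For these vectors $Y$ has rank $rs-2p+3=|Y|$. So it is independent in $G$ as well.
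\end{proof}

\subsection{The modular cut}
In this subsection ranks and circuits refer to $M/Y$, which has rank $2p$. A \emph{segment} is a set $\{x\}\times B_t$ with $t\in[k]\setminus I(x)$. A \emph{double segment} is a union of two distinct segments, not both in row $z$. Put
\[
\cL=\bigoplus_t\cC_0|_{B_t}\subseteq\CC^n,\qquad B_I=\bigcup_{t\in I}B_t.
\]

\begin{lemma}\label{lem:circuits}
Let $P$ be a nonspanning circuit with dependency $\omega$, and let $\omega_x\in\CC^n$ be row $x$ of $\omega$. One of the following holds.
\begin{enumerate}
\item[(1)] $P$ lies in row $z$ and $|P|\ge2p-3$.
\item[(2)] Every $\omega_x$ lies in $\cL$. Moreover, $P$ is covered by at most two segments, and has at least $p-2$ cells in each segment it meets.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|P|\le2p$, and some nonzero $\beta\in\Ann(Y)$ vanishes on $P$. Let $\Phi$ correspond to $\beta$. Fix $x$ and put $I=I(x)$. The space $\Ann(Y)$ is defined over $\QQ(c,\pi)$. So Lemma~\ref{lem:der}, applied to the coordinates of $u_x$, gives
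\begin{equation}\label{eq:rowder}
\beta\Bigl(U_I,\ \sum_y\omega_{xy}v_y\Bigr)=0.
\end{equation}
Choose $w\in\omega_x+\cC$ vanishing on $B_0$, and choose $h_t\in\cC'$ agreeing with $w$ on $B_t$. By~\eqref{eq:Phi}, the functional in~\eqref{eq:rowder} is the class of $(\pi_t\Phi h_t)_t$ in $U^*$. Since it annihilates $U_I$, there is $\rho\in R$ with $\Phi h_t-\rho\in R_t$ for all $t\notin I$.

Pick $\alpha\notin I$. For $t\notin I$ we get $\Phi(h_t-h_\alpha)\in R_0+R_t$. By Lemma~\ref{lem:Lambda}(b), $(w-h_\alpha)|_{B_t}\in\cC_0|_{B_t}$. As $\cC_0\subseteq\cL$, it follows that
\[
\omega_x\in\spn{c^4,\dots,c^b}+\cL+\CC^{B_I}.
\]

Suppose that $\omega_x\notin\cL$. Since $\omega_x$ vanishes on $B_I$, we also have $\omega_x\notin\cL+\CC^{B_I}$. So the space $\CC^{\supp\omega_x}+\cL+\CC^{B_I}$ meets $\spn{c^4,\dots,c^b}$ nontrivially. The first space is defined over $\QQ(c^1,c^2,c^3)$, and the second is generic of dimension $b-3$. Hence
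\[
|\supp\omega_x|\ge s+4-\dim(\cL+\CC^{B_I}).
\]
For $x\ne z$ the right side is at least $s+4-3k-p=(k-2)(p-3)-3>2p$, which is impossible. For $x=z$ it equals $s+4-(k-3)p-6=2p-3$.

A nonzero vector of $\cC_0|_{B_t}$ has at most two zeros in $B_t$. If $\omega_z\notin\cL$, then (1) holds, because $(2p-3)+(p-2)>2p$. Otherwise (2) holds, because $3(p-2)>2p$.
\end{proof}

\begin{lemma}\label{lem:double}
Segments are independent. A double segment has rank at least $2p-3$ and is spanned by each circuit it contains.
\end{lemma}

\begin{proof}
For a segment $\{x\}\times B_t$ and $\alpha\ne t$, put $\theta_\alpha(x,t)=u_{x,t}(\pi_te_\alpha)$. The vectors $\pi_te_\alpha$, $\alpha\ne t$, are independent, so $(\theta_\alpha(x,t))_{\alpha\ne t}$ is a generic vector. By~\eqref{eq:Phi},
\[
\beta\Bigl(u_x,\ \sum_{y\in B_t}c^\alpha_yv_y\Bigr)=\theta_\alpha(x,t)\,\lambda_\alpha(\beta)\qquad(\beta\in\Ann(Y)).
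\]
A circuit inside a segment or double segment has at most $2p$ cells, at most $p$ of them in row $z$. It is therefore nonspanning and of type (2). Since the $\lambda_\alpha$ are independent, a single segment contains no circuit.

For the same reason, the dependencies of a double segment $D=(\{x\}\times B_t)\cup(\{x'\}\times B_{t'})$ have the basis
\[
\Bigl(\frac{c^\alpha|_{B_t}}{\theta_\alpha(x,t)},\ -\frac{c^\alpha|_{B_{t'}}}{\theta_\alpha(x',t')}\Bigr),\qquad\alpha\in\{1,2,3\}\setminus\{t,t'\}.
\]
This is a $j\times2p$ matrix with $j\le3$, and we claim that all its maximal minors are nonzero. Cells in different columns involve disjoint sets of generic entries $c^\alpha_y$. Two cells lie in the same column only if $t=t'$ and $x\ne x'$. In that case $j\ge2$, and their two vectors are not proportional, by genericity of the $\theta$'s. Since $j\le3$, the claim follows. So the restriction to $D$ is uniform of rank $2p-j$.
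\end{proof}

\begin{proposition}\label{prop:R1}
The set $X$ is a hyperplane of $M$, and \textup{(R1)} holds.
\end{proposition}

\begin{proof}
Let $F\in\cM$ be a proper flat. It contains a nonspanning circuit that does not lie in row $z$. By Lemmas~\ref{lem:circuits} and~\ref{lem:double}, it contains a double segment $D$.

Let $S\subseteq F\setminus D$ with $|S|\le3$. No circuit in $D\cup S$ meets $S$: type (1) is excluded since $p+3<2p-3$, and type (2) since $3<p-2$. Hence $2p>\rk(D\cup S)\ge2p-3+|S|$. It follows that $i:=|F\setminus D|\le2$ and $\rk F\ge2p-3+i$.

In particular, $F$ has at most $p+2$ cells in row $z$. The closure of $X\setminus Y$ is a proper flat by Lemma~\ref{lem:Lambda}(a), and has at least $3p$ cells in row $z$. So it is not in $\cM$, and hence contains no cell outside $X$. Thus $X$ is a hyperplane of $M$.

The family $\cM$ is clearly closed upwards. Let $F,F'\in\cM$ be proper flats, with $D,i$ and $D',i'$ as above. If $D=D'$, then $F\cap F'\in\cM$. Otherwise $|F\cap F'|\le p+i+i'$, and since $p\ge7$,
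\[
\rk F+\rk F'\ge4p-6+i+i'>3p+i+i'\ge\rk(F\cup F')+\rk(F\cap F').
\]
So $F,F'$ is not a modular pair.
\end{proof}

\subsection{The linear class}
Let $q_\alpha\in U$ have $\alpha$th component $e_\alpha^*$ and all other components zero. For $t\ne\alpha$ we have $q_\alpha\in U_t$, so we can write
\[
q_\alpha=\sum_{x\in A_t}\kappa_\alpha(x,t)u_x.
\]
The numbers $\kappa_\alpha(x,t)$ and the nonzero entries $c^i_y$ are jointly algebraically independent. Indeed, for fixed $t$ the vectors $q_\alpha$ with $\alpha\ne t$, together with $u_z$ if $t\in T$, are independent. So the rational map from the vectors $u_x\in U_t$, $x\in A_t\setminus\{z\}$, to the coordinates $\kappa_\alpha(x,t)$, $x\in A_t$, is dominant. Different values of $t$ involve disjoint sets of these generic vectors.

Put $W_\alpha(x,y)=\kappa_\alpha(x,t)c^\alpha_y$ on $A_t\times B_t$ for $t\ne\alpha$, and $W_\alpha=0$ elsewhere. This is a stress, since $q_\alpha\otimes\sum_yc^\alpha_yv_y=0$. Each vector of $\cC$, placed in row $z$, is also a stress. These stresses span a space of dimension $b+3=\nul X$. So every stress on $X$ is uniquely of the form
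\[
\sigma=\sum_{i=1}^b\gamma_ic^i+\sum_\alpha a_\alpha W_\alpha.
\]
Let $\cK$ consist of the circuits of $M|X$ whose stress has at most one nonzero $a_\alpha$.

\begin{proposition}\label{prop:R2}
The family $\cK$ satisfies \textup{(R2)}.
\end{proposition}

\begin{proof}
\emph{Some circuit is not in $\cK$.} Take a cell of $A_4\times B_4$ outside row $z$. The circuits avoiding it have stresses spanning a space of dimension $b+2$. All three $W_\alpha$ are nonzero at this cell, so the members of $\cK$ avoiding it have stresses in $\cC$, which has dimension $b$.

\smallskip
\emph{Circuits outside $\cK$ span $Y$.} Let $\sigma$ have at least two nonzero $a_\alpha$. If $\supp\sigma$ does not span $Y$, then some circuit $P$ of $(M|X)^*$ avoids $\supp\sigma$ and meets $Y$. By Lemma~\ref{lem:row}, $\supp\sigma$ spans all cells of $X$ outside row $z$. So $P$ lies in row $z$, and it uses a column of $B_t$ for some $t\in T$.

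The dependency of $P$ is orthogonal to $\cC$, so $|P|\ge b+1>|B_0\cup B_t|$. Hence $P$ also uses a column of $B_{t'}$ for some $t'\in[k]\setminus\{t\}$. Choose $\alpha\ne t'$ with $a_\alpha\ne0$, and set $\kappa_\alpha(z,t')=0$ if $t'\le3$. Apply Lemma~\ref{lem:der} with $\partial/\partial c^\alpha_y$, for a cell $(z,y)\in P$ in each of the two blocks. This gives
\[
\gamma_\alpha+a_\alpha\kappa_\alpha(z,t)=0=\gamma_\alpha+a_\alpha\kappa_\alpha(z,t').
\]
So $\kappa_\alpha(z,t)=\kappa_\alpha(z,t')$, contradicting algebraic independence.

\smallskip
\emph{$\cK$ is a linear class.} Let $C,C'\in\cK$ have stresses $\sigma,\sigma'$, and suppose that $\nul(C\cup C')=2$. If the two vectors $(a_1,a_2,a_3)$ lie on a common coordinate axis, then so do those of all combinations of $\sigma$ and $\sigma'$, as required. Otherwise we may assume that $\sigma\in W_1+\cC$ and $\sigma'\in W_2+\cC$. We show that this is impossible.

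The common zeros of $\sigma$ and $\sigma'$ lie in row $z$, and have rank $b+1$ in $(M|X)^*$. Choose an independent set $\{z\}\times J$ of common zeros with $|J|=b+1$. The $W_\alpha$ vanish on $\{z\}\times(B_0\cup\dots\cup B_3)$, so that set has rank at most $b$. Hence $J$ meets $B_t$ for some $t\in T$. Since $|J|>|B_0\cup B_t|$, the set $J$ also has an element outside $B_0\cup B_t$. Interchanging $1$ and $2$ if necessary, we may assume that this element is outside $B_1$.

Regard $c^1|_{B_\tau}$ as a vector of $\CC^n$ by extending it by zero. Since $\sigma$ vanishes on $\{z\}\times J$, the $b+1$ vectors
\[
c^1,\ \dots,\ c^b,\ \sum_{\tau\in T}\kappa_1(z,\tau)\,c^1|_{B_\tau}
\]
have determinant zero on $J$. Take the coefficient of $\kappa_1(z,t)$ in this determinant. It follows that
\[
c^1|_{B_t},\quad c^1-c^1|_{B_t},\quad c^2,\quad c^3,\quad c^4,\ \dots,\ c^b
\]
also have determinant zero on $J$.

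The nonzero entries of this last matrix are distinct generic parameters. Its first two rows have disjoint nonempty supports in $J$. The third and fourth rows each have at least two nonzero entries. Any three of the first four rows cover $J\setminus B_0$, which has at least $p+2$ elements. All other rows have full support. By Hall's theorem the determinant is nonzero, a contradiction.
\end{proof}

By Propositions~\ref{prop:R1} and~\ref{prop:R2} and Lemma~\ref{lem:relax}, the set $X$ is spanning in a tensor product $M'$. By Proposition~\ref{prop:indep}, the set $Y$ is independent in $G$. By Proposition~\ref{prop:conflict}, no tensor product lies above both $M'$ and $G$. This proves Theorem~\ref{thm:A}.\qed

\section{Proof of Theorem~\ref{thm:B}(ii)}

We use sets $X=\bigcup_tA_t\times B_t$ in which the $A_t$ are disjoint and the $B_t$ are disjoint. Let $U_t$ and $V_t$ be the spans of the vectors indexed by $A_t$ and $B_t$. In both constructions these vectors are bases of $U_t$ and $V_t$. So the stresses on $X$ are the tuples of tensors $\sigma_t\in U_t\otimes V_t$ with sum zero.

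Suppose that $\Ann(X)=\spn\beta$ and that $\beta(U_t,V_{t'})\ne0$ whenever $t\ne t'$. The form $\beta$ depends only on the subspaces. If their bases and all remaining vectors are generic, then $\beta$ is nonzero on every cell outside $X$. So $X$ is a hyperplane.

\subsection{The case $r=s=5$}
Take three $3\times3$ rectangles in $G$. For $\alpha\in\{1,2,3\}$, let $q_\alpha$ span $\bigcap_{t\ne\alpha}U_t$ and let $q'_\alpha$ span $\bigcap_{t\ne\alpha}V_t$. The $q_\alpha$ are independent, and modulo their span $K$ the $U_t$ become three distinct lines in a plane. Indeed, these are open conditions, and they can be realized in $\spn{q_1,q_2,q_3}\oplus\CC^2$. The same holds for the $q'_\alpha$ and their span $L$.

Any two $V_t$ span $V$, so $\sum_tU_t\otimes V_t$ contains $K\otimes V$. Likewise it contains $U\otimes L$. Its image in $(U/K)\otimes(V/L)$ has dimension $3$, so $\rk X=24$. Identify the two planes so that corresponding lines agree. Then $\Ann(X)$ is spanned by the determinant form, which is nonzero on $U_t\times V_{t'}$ for $t\ne t'$. Hence $X$ is a hyperplane of nullity $3$.

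Expand $q_\alpha\otimes q'_\alpha$ in the two rectangles with $t\ne\alpha$, and subtract. This gives stresses $W_1,W_2,W_3$, which form a basis of the stress space. The coordinates of the $q_\alpha$ and $q'_\alpha$ in the generic bases of the $U_t$ and $V_t$ are algebraically independent. So $\supp W_\alpha=X\setminus(A_\alpha\times B_\alpha)$. This set is a circuit, since only multiples of $W_\alpha$ vanish on $A_\alpha\times B_\alpha$.

Any two of these three circuits have union $X$, of nullity $3$, so they form a linear class $\cK$. There are other circuits, since $X$ stays dependent after deleting one cell from each of two rectangles. The stress of any other circuit involves at least two of the $W_\alpha$, so it is nonzero in every row of $X$. By Lemma~\ref{lem:row}, such a circuit spans $X$. Lemma~\ref{lem:relax} with $Y=X$ now gives a tensor product strictly above $G$.

\subsection{The remaining cases}
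By symmetry assume $r\ge5$ and $s\ge6$. Take four rectangles of sizes
\[
3\times(s-4),\qquad3\times2,\qquad(r-1)\times3,\qquad(r-3)\times(s-3).
\]
They use $2r+2$ rows and $2s-2$ columns, and $|X|=rs$. By Lemma~\ref{lem:relax}, it suffices to show that $X$ is a circuit-hyperplane of $G$.

For generic vectors, $U=U_1\oplus U_4$ and $V=V_3\oplus V_4$. Let $P_1,P_4$ be the projections of $U$ onto its two summands. Since $\dim U_2=3$ and $U_3$ has codimension one, there is a nonzero $a\in U_2$ with $P_1a,P_4a\in U_3$. Since $V_1\oplus V_3$ has codimension one, it contains a nonzero $h\in V_2$. Write $h=h_1+h_3=h_3'+h_4$, with $h_t\in V_t$ and $h_3'\in V_3$. Then
\begin{equation}\label{eq:four}
\begin{gathered}
\sigma_1=-P_1a\otimes h_1,\qquad\sigma_2=a\otimes h,\\
\sigma_3=-P_1a\otimes h_3-P_4a\otimes h_3',\qquad\sigma_4=-P_4a\otimes h_4
\end{gathered}
\end{equation}
is a nonzero stress. So $X$ is dependent in $G$.

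It remains to show that $X-e$ is independent for $e\in X$, and that $X+e$ is spanning for $e\notin X$. It is enough to check this for one choice of vectors. Let $e_i$ and $f_j$ be the standard bases of $U=\CC^r$ and $V=\CC^s$, with coordinate functions $x_i$ and $y_j$. Take generic bases of
\begin{align*}
U_1&=\spn{e_1,e_2,e_3},&V_1&=\spn{f_2+f_4-f_1,\ f_3+f_5,\ f_7,\dots,f_s},\\
U_2&=\spn{e_1+e_4,\ e_2+e_5,\ e_3},&V_2&=\spn{f_2+f_4,\ f_3+f_5+f_6},\\
U_3&=\{x_3+x_5=0\},&V_3&=\spn{f_1,f_2,f_3},\\
U_4&=\spn{e_4,\dots,e_r},&V_4&=\spn{f_4,\dots,f_s},
\end{align*}
and let all other vectors be generic.

Let $(\sigma_t)$ be a stress. Applying $P_1\otimes1$ shows that $(P_1\otimes1)\sigma_2\in U_1\otimes(V_1\oplus V_3)$. Here $P_1$ is injective on $U_2$, and $V_1\oplus V_3=\{y_6=0\}$. So $\sigma_2=a\otimes h$ with $a\in U_2$ and $h=f_2+f_4$. The two projections of the stress equation now force~\eqref{eq:four}, with $h_3=f_1$ and $h_3'=f_2$. As these two vectors are independent, we need $P_1a,P_4a\in U_3$, that is, $a\in\spn{e_1+e_4}$. So the stress is unique up to scaling. All four $\sigma_t$ are nonzero, so in generic bases it has full support. Hence $X$ is a circuit for these vectors.

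Finally, consider $\beta=x_5y_3+x_3(y_3-y_5)-x_2y_6$. As a map $V\to U^*$, it sends $V_1,V_2,V_3,V_4$ onto
\[
\spn{x_5},\qquad\spn{x_5-x_2},\qquad\spn{x_3+x_5},\qquad\spn{x_2,x_3},
\]
respectively. The $t$th of these spaces annihilates $U_t$ and no other $U_{t'}$. So $X$ is also a hyperplane for these vectors, as required.\qed

\section{Proof of Theorem~\ref{thm:B}(i)}

We first recall the known case $n=s+1$. Put $a=m-r$. By Whiteley's theorem \cite[Theorem~4.2]{Whiteley}, in the form given in \cite[Theorem~1.1(3) and Corollary~1.5]{BDGGL}, a set is independent in $G^*$ if and only if it has at most $|A||B|-(|A|-a)(|B|-1)$ cells in each $A\times B$ with $|A|\ge a$ and $|B|\ge1$. For any tensor product $N$, Lemma~\ref{lem:forced}(a) and the dual rank formula bound the rank of $A\times B$ in $N^*$ by the same number. So every basis of $N^*$ is a basis of $G^*$, and
\begin{equation}\label{eq:corank1}
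N\preceq G\qquad\text{if }n=s+1.
\end{equation}

Now let $r\le4$, let $n$ be arbitrary, and let $N$ be a tensor product. Since $N$ and $G$ have equal rank, it suffices to show that no hyperplane $X$ of $G$ is spanning in $N$. We use induction on $r+s$; the case $rs=0$ is trivial.

Contracting a row of $N$ gives a tensor product of $U_{r-1,m-1}$ and $U_{s,n}$. The upper bound on the rank of a rectangle follows from submodularity, and the lower bound holds because every $r\times s$ rectangle is a basis of $N$. Contracting a row of $G$ gives the generic such product. So induction applies if $X$ contains a whole row, and similarly if it contains a whole column.

Assume that $X$ contains no whole row or column. We will prove that
\begin{equation}\label{eq:goal}
\nul_NX\ge\nul_GX,
\end{equation}
which suffices. We may assume that $\nul_GX>0$.

Let $\beta$ span $\Ann(X)$, and let $K\subseteq U$ and $L\subseteq V$ be its left and right kernels. No $u_x$ lies in $K$, and no $v_y$ lies in $L$. The form $\beta$ has rank at least two, since the zero set of a rank-one form is a union of rows and columns. Each column of $X$ has fewer than $r$ cells, and each row has fewer than $s$.

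For any stress $\omega$ on $X$, Lemma~\ref{lem:der} applied to the coordinates of $v_y$ gives
\begin{equation}\label{eq:inK}
\sum_x\omega_{xy}u_x\in K\qquad\text{for every }y.
\end{equation}
The vectors in each such sum are independent, so $K\ne0$. Hence $\dim K\in\{1,2\}$.

\smallskip\noindent\emph{Case 1: $\dim K=1$.}
Let $J$ be the set of $y$ with $K\subseteq\spn{u_x:(x,y)\in X}$. By~\eqref{eq:inK}, the stresses correspond to the relations among the $v_y$, $y\in J$. So $\nul_GX=|J|-s$, and the part of $X$ in any $s+1$ columns of $J$ is dependent in $G$. By~\eqref{eq:corank1}, this part is dependent in $N$ too. A basis of $N|X$ must therefore omit a cell in at least $|J|-s$ columns. This gives~\eqref{eq:goal}.

\smallskip\noindent\emph{Case 2: $\dim K=2$.}
Now $r=4$, and $\beta$ is a perfect pairing between the planes $U/K$ and $V/L$. Hence $X=\bigcup_tA_t\times B_t$, with disjoint nonempty sets $A_t$ and disjoint nonempty sets $B_t$. The vectors of each $A_t$ are proportional modulo $K$, and those of each $B_t$ are proportional modulo $L$.

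For fixed $K$, the conditions on the $u_x$ have codimension $\sum_t(|A_t|-1)$. The space $K$ varies in a Grassmannian of dimension $4$, and $L$ varies in one of dimension $2(s-2)$. Since the vectors are generic,
\begin{equation}\label{eq:counts}
\sum_t(|A_t|-1)\le4,\qquad\sum_t(|B_t|-1)\le2(s-2).
\end{equation}
Put $K_t=K\cap\spn{u_x:x\in A_t}$ and $V_t=\spn{v_y:y\in B_t}$. Then $\dim K_t=|A_t|-1$. The one-dimensional $K_t$ are distinct, since any four $u_x$ are independent. By~\eqref{eq:inK}, the stress space is the kernel of
\begin{equation}\label{eq:map}
\bigoplus_tK_t\otimes V_t\longrightarrow K\otimes V.
\end{equation}

We claim that some $A_t$ has three elements. Suppose not. By~\eqref{eq:counts}, at most four of the $K_t$ are nonzero, and the corresponding $B_t$ have at most $2s$ elements in total. If there are at most three such $K_t$, they are defined over $\QQ$ in a suitable basis of $K$. If there are four, then $K$ is one of the two transversals of four generic lines in $\mathbb P^3$, so they are defined over the algebraic closure of $\QQ(u)$. In both cases the $v_y$ are generic over the field of definition.

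To show that~\eqref{eq:map} is injective, we may therefore specialize the $v_y$. List the columns of these $B_t$ block by block, and assign to them the $s$ basis vectors of $V$ cyclically. Each basis vector is used at most twice, and never twice in one block. Since the $K_t$ are distinct, the map~\eqref{eq:map} is injective. This contradicts $\nul_GX>0$ and proves the claim.

So let $|A_1|=3$, which means that $K_1=K$. By~\eqref{eq:counts}, the other $K_t$ have total dimension at most two, so their sum is direct. The kernel of~\eqref{eq:map} is therefore isomorphic to $\bigoplus_{t\ne1}K_t\otimes(V_1\cap V_t)$. Hence
\[
\nul_GX=\sum_{t\ne1}(|A_t|-1)\max(0,\,|B_1|+|B_t|-s).
\]
By Lemma~\ref{lem:forced}(c), the $t$th summand is a lower bound for the nullity in $N$ of $(A_1\times B_1)\cup(A_t\times B_t)$. These sets meet pairwise in the independent set $A_1\times B_1$. Supermodularity gives~\eqref{eq:goal}.\qed

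\end{document}
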